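\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the scale-invariant Strichartz estimates on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's scale-invariant Strichartz estimates for the Schr\"odinger flow on a compact Lie group with a rational metric, for $p\geq 2+8/r$ on groups of rank $r$ and for $p>2+4/d$ on rational tori of dimension $d$. An inequality of Schur type divides out the Weyl denominator, so the Schr\"odinger kernel needs no analysis near the cell walls. The supremum of the kernel then obeys a weak type bound in time, and the weak Young inequality gives the range $p\geq 2+8/r$, endpoint included. For tori we add a brief argument that removes the $\varepsilon$-loss from the estimate of Bourgain and Demeter.
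\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $d$ with Laplace--Beltrami operator $\Delta$. The spectral theorem defines the \textit{Schr\"odinger flow} $e^{it\Delta}$ and the Sobolev norms $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$. Our subject is the Strichartz estimate
\begin{equation}\label{Str}
\|e^{it\Delta}f\|_{L^p(I\times M)}\leq C\|f\|_{H^s(M)},\qquad s=\frac d2-\frac{d+2}{p},
\end{equation}
where $I$ is a bounded interval and $2<p<\infty$. This value of $s$ is the one forced by scaling on $\R^d$, and \eqref{Str} is accordingly called \textit{scale-invariant}.

The estimates of Burq, G\'erard and Tzvetkov \cite{BGT04} hold on every compact manifold but require more derivatives than \eqref{Str}. Scale-invariant estimates are known in special geometries, such as Zoll manifolds \cite{Her13} and tori. On square tori, Bourgain \cite{Bou93} obtained \eqref{Str} in a partial range by the circle method. Bourgain and Demeter \cite{BD15} reached every $p\geq2+4/d$ on flat tori with a loss of $\varepsilon$ derivatives. For $p>2+4/d$ this loss is removed by \cite{Bou93} on square tori, and by Killip and Vi\c{s}an \cite{KV16} on rectangular tori.

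Zhang \cite{Zha20} proved \eqref{Str} for $p\geq 2+8/r$ on compact Lie groups of rank $r$ with rational metrics. His proof has two long parts. The first is a pointwise bound for the Schr\"odinger kernel. Weyl's character formula expresses the kernel as a Weyl sum divided by the Weyl denominator, and the points near the zeros of the denominator are treated by means of difference estimates for characters, root subsystems and decompositions of the weight lattice. The second part carries Bourgain's circle method argument over to the non-abelian Fourier transform. A later proof \cite{Zha21} covers compact symmetric spaces. It obtains the kernel bound from Clerc's integral formula for spherical functions and Weyl differencing over a chamber, and it again works in Bourgain's framework. For semisimple groups of rank at least two, a larger range of $p$ is obtained in \cite{Zha23} through a fine subdivision of the alcove.

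The purpose of this paper is to reprove the main theorem of \cite{Zha20} by a much shorter route; we do not treat the extensions in \cite{Zha21,Zha23}. Each of the two long parts is replaced by one observation.
\begin{enumerate}
\item On a maximal torus the kernel is a trigonometric polynomial of degree $O(N)$, where $N$ is the frequency. It therefore stays large within distance about $1/N$ of a point where its modulus is maximal. Consequently each factor of the Weyl denominator can be divided out at the cost of a factor $N$ in the supremum norm, and the cell walls never have to be examined.
\item The resulting bound is $N^dh(t)^{-r/2}$, where $h\leq R$ only on a set of times of measure $O(R^2/N^2)$. This is exactly what the weak Young inequality needs to complete the usual Euclidean $TT^*$ argument for $p\geq 2+8/r$. No decomposition of the kernel, space-time Fourier transform, divisor bound or level set estimate is involved.
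\end{enumerate}

The tools themselves are classical. The division step is a variant of Schur's inequality for polynomials; see \cite[Section 5.1]{BE95}. Unfolding the kernel to the whole weight lattice and applying Weyl differencing there is taken from \cite[Sections 7.1 and 7.2]{Zha20}. Bounding Weyl sums by short lattice vectors goes back to Davenport, and is used for Strichartz estimates in \cite{DGGM}. The tail bound behind the second observation is familiar from the value distribution of theta sums \cite{Mar99}, and moments of Weyl sums of order greater than four are used for Strichartz estimates in \cite{GOW14}. The reduction to a convolution in time is as in \cite{KV16}. Our removal of the $\varepsilon$-loss on tori is a condensed form of the argument there, which uses the divisor moments of \cite{Bou89}.

\section{Statement of the Main Theorem}

\subsection{Rational Metrics}
Every connected compact Lie group $G$ is the quotient by a finite central subgroup of a group
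\[
\tilde G=\mathbb{T}^n\times K_1\times\cdots\times K_m,
\]
where the $K_j$ are compact, simple and simply connected. For $j\geq1$ let $g_j$ be the metric on $K_j$ given by minus the Killing form. Let $g_0$ be the flat metric on $\mathbb{T}^n=\R^n/2\pi\Gamma$, where the lattice $\Gamma$ has a rational Gram matrix.

\begin{defn}[\cite{Zha20}]
A metric on $G$ is rational if it lifts to a product metric $\beta_0g_0\oplus\cdots\oplus\beta_mg_m$ on $\tilde G$ with all $\beta_j>0$ and all ratios $\beta_i/\beta_j$ rational.
\end{defn}

In particular a flat torus is rational when the Gram matrix of its period lattice is a real multiple of an integer matrix. It need not be rectangular.

\subsection{Main Theorem}

\begin{thm}[{\cite[Theorem 2.2]{Zha20}}]\label{Main}
Let $G\neq\{1\}$ be a connected compact Lie group of dimension $d$ and rank $r$ with a rational metric, and let $I$ be a bounded interval. Then \eqref{Str} holds on $M=G$ in each of the following cases:\\
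(i) $2+\frac8r\leq p<\infty$;\\
(ii) $G$ is a torus and $2+\frac4d<p<\infty$.
\end{thm}

Part (i) will be proved from textbook results and the Littlewood--Paley inequality. For part (ii) we use, as \cite{Zha20} does, the following consequence of decoupling.

\begin{thm}[{\cite[Theorem 2.4 and the remark after it]{BD15}}]\label{BD}
Let $Q$ be a positive definite quadratic form on $\R^d$ and let $p_0=2+4/d$. For all $\varepsilon>0$, $N\geq1$ and complex numbers $c_\mu$,
\[
\Big\|\sum_{\mu\in\Z^d,\ |\mu|\leq N}c_\mu e^{2\pi i(\mu\cdot x-tQ(\mu))}\Big\|_{L^{p_0}([0,1]\times[0,1]^d)}\leq C_{Q,\varepsilon}N^\varepsilon\Big(\sum_\mu|c_\mu|^2\Big)^{1/2}.
\]
\end{thm}

\begin{rem}
An input of this strength cannot be avoided: by H\"older's inequality, part (ii) implies Theorem \ref{BD} for rational $Q$. We also note that Gram--Schmidt orthogonalization over $\mathbb{Q}$ gives every rational torus a rectangular finite cover, so part (ii) could be deduced from \cite[Theorem 1.1]{KV16}. We do not use that theorem, and we remove the $\varepsilon$-loss directly.
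\end{rem}

\subsection{Organization of the Paper}
Section \ref{SecRed} reduces the theorem to data of bounded frequency, and Section \ref{SecPre} recalls Weyl's formulas. In Section \ref{SecKer} we introduce the Schr\"odinger kernel and state the dispersive estimate. Section \ref{SecTT} deduces Theorem \ref{Main} from this estimate, which is proved in Section \ref{SecDis}.

Our conventions are as follows.
\begin{itemize}
\item $X\lesssim Y$ means $X\leq CY$, where $C$ may depend on the group, the metric, the exponents and fixed cutoff functions, but not on $N$, $R$, $t$ or the data.
\item $\Sone=\R/\Z$, and $\|t\|$ is the distance from $t$ to $\Z$. Haar measures have total mass one.
\item $p'$ is the exponent dual to $p$, and $s=\frac d2-\frac{d+2}p$.
\end{itemize}

\section{First Reductions}\label{SecRed}

Pulling functions back from $G$ to $\tilde G$ commutes with $\Delta$ and preserves all $L^p$ norms, hence also the $H^s$ norms. We may thus assume that $G=\tilde G$. We may also multiply the metric by a constant, since this only rescales time and changes the Sobolev norms into equivalent ones.

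For an integer $N\geq1$, let $\mathcal{H}_N$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue at most $N^2$.

\begin{prop}\label{LP}
Let $2\leq p<\infty$. Then \eqref{Str} follows from the estimate
\begin{equation}\label{Loc}
\|e^{it\Delta}f\|_{L^p(I\times G)}\lesssim N^s\|f\|_{L^2(G)},\qquad f\in\mathcal{H}_N,\ N\geq 1.
\end{equation}
\end{prop}

\begin{proof}
Let $v=\sum_{j\geq0}v_j$ be a smooth dyadic decomposition by functions of $\Delta$, with $v_j$ spectrally supported where $1+\sqrt{-\Delta}$ is comparable to $2^j$. The Littlewood--Paley inequality \cite[Corollary 2.3]{BGT04} states that $\|v\|_{L^p(G)}^2\lesssim\sum_j\|v_j\|_{L^p(G)}^2$. Apply it at each time, and then use Minkowski's inequality and \eqref{Loc}:
\[
\|e^{it\Delta}f\|_{L^p(I\times G)}^2\lesssim\sum_j\|e^{it\Delta}f_j\|_{L^p(I\times G)}^2\lesssim\sum_j2^{2js}\|f_j\|_{L^2}^2\lesssim\|f\|_{H^s}^2.\qedhere
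\]
\end{proof}

\section{Preliminaries on Compact Lie Groups}\label{SecPre}

The facts in this section are standard; see \cite[Chapters II, IV and V]{Kna02}. Let $B$ be a maximal torus of $G$, and identify its Lie algebra $\mathfrak b$ with $\mathfrak b^*$ by the metric. Every element of $G$ is conjugate to some $\exp H$ with $H\in\mathfrak b$. The characters of $B$ are $\exp H\mapsto e^{i\langle\mu,H\rangle}$, where $\mu$ runs over the \textit{weight lattice} $\Lambda\subset\mathfrak b$.

Let $P\subset\Lambda$ be a system of positive roots, so that $d=r+2|P|$. Let $W$ be the Weyl group and $\rho=\frac12\sum_{\alpha\in P}\alpha$. We have $\rho\in\Lambda$ because the $K_j$ are simply connected. Define
\[
D(H)=e^{-i\langle\rho,H\rangle}\prod_{\alpha\in P}\big(e^{i\langle\alpha,H\rangle}-1\big),\qquad
\varpi(\xi)=\prod_{\alpha\in P}\frac{\langle\alpha,\xi\rangle}{\langle\alpha,\rho\rangle}.
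\]
The polynomial $\varpi$ is homogeneous of degree $|P|$, and $\varpi(w\xi)=(\det w)\varpi(\xi)$ for $w\in W$. For a torus, $P$ is empty and $D=\varpi=1$.

The irreducible representations of $G$ are indexed by the set $\Lambda^+$ of dominant weights. Their characters and dimensions are given by Weyl's formulas
\begin{equation}\label{Weyl}
D(H)\chi_\lambda(\exp H)=\sum_{w\in W}(\det w)\,e^{i\langle w(\lambda+\rho),H\rangle},\qquad d_\lambda=\varpi(\lambda+\rho).
\end{equation}
The map $(w,\lambda)\mapsto w(\lambda+\rho)$ is a bijection from $W\times\Lambda^+$ onto $\{\mu\in\Lambda:\varpi(\mu)\neq0\}$. The function $H\mapsto\chi_\lambda(\exp H)$ is a trigonometric polynomial whose frequencies, the weights of the representation, have length at most $|\lambda|$. Convolution with $d_\lambda\chi_\lambda$ is the orthogonal projection onto the matrix coefficients of this representation, and on them $-\Delta$ acts by
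\[
k_\lambda=|\lambda+\rho|^2-|\rho|^2.
\]

The Killing form of $K_j$ takes rational values on weights \cite[Section 8.5]{Hum72}, and the dual lattice of $\Gamma$ has a rational Gram matrix. So for a rational metric the Gram matrix of $\Lambda$ is a real multiple of an integer matrix. After rescaling the metric we may, and from now on do, assume that
\begin{equation}\label{Int}
\langle\mu,\nu\rangle\in\Z\quad\text{for all }\mu,\nu\in\Lambda.
\end{equation}
Then every $k_\lambda$ is an integer, and $e^{2\pi it\Delta}$ has period $1$.

\section{The Schr\"odinger Kernel}\label{SecKer}

Fix an integer $N\geq1$ and $f\in\mathcal{H}_N$ with $\|f\|_{L^2}=1$, and put $u(t)=e^{2\pi it\Delta}f$. By periodicity and Proposition \ref{LP}, our task is to prove
\begin{equation}\label{Goal}
\|u\|_{L^p(\Sone\times G)}\lesssim N^s.
\end{equation}

Choose $\varphi\in C_c^\infty(\R)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[0,1+|\rho|^2]$. The operator $\varphi_N=\varphi(N^{-2}(|\rho|^2-\Delta))$ is nonnegative and acts as the identity on $\mathcal{H}_N$. The operator $U(t)=\varphi_Ne^{2\pi it\Delta}$ is convolution with the \textit{Schr\"odinger kernel}
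\begin{equation}\label{Kernel}
K_N(t,x)=\sum_{\lambda\in\Lambda^+}\varphi\Big(\frac{|\lambda+\rho|^2}{N^2}\Big)e^{-2\pi itk_\lambda}d_\lambda\chi_\lambda(x).
\end{equation}
For a bounded measurable function $F$ on $\Sone\times G$, let $v=\int_{\Sone}e^{-2\pi it\Delta}F(t)\,dt$. Then $\langle u,F\rangle=\langle f,v\rangle=\langle f,\varphi_N^{1/2}v\rangle$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{TT}
|\langle u,F\rangle|^2\leq\langle\varphi_Nv,v\rangle=\int_{\Sone}\int_{\Sone}\big\langle U(t-t')F(t'),F(t)\big\rangle_{L^2(G)}\,dt'\,dt.
\end{equation}

We measure the quality of rational approximations to $t\in\Sone$ by the single quantity
\[
h(t)=\min_{q=1,2,\ldots}\ \max\{q,\ N^2\|qt\|\}.
\]
By Dirichlet's theorem there is $q\leq N$ with $\|qt\|\leq1/N$, so $1\leq h(t)\leq N$. The \textit{major arcs} of height $R>0$ form the set
\[
\M_R=\{t:h(t)\leq R\}=\bigcup_{1\leq q\leq R}\{t:\|qt\|\leq R/N^2\}.
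\]
Since $t\mapsto qt$ preserves the measure on $\Sone$,
\begin{equation}\label{Measure}
|\M_R|\leq2R^2/N^2.
\end{equation}

The following is the kernel bound of \cite[Section 6]{Zha20}, expressed in terms of $h$. We prove it in Section \ref{SecDis}.

\begin{thm}\label{Dispersive}
For all $t\in\Sone$ and $x\in G$, we have $|K_N(t,x)|\lesssim N^dh(t)^{-r/2}$.
\end{thm}

This bounds $U(t)$ from $L^1(G)$ to $L^\infty(G)$. On $L^2(G)$ its norm is at most $1$. By the Riesz--Thorin theorem, for $2\leq p\leq\infty$,
\begin{equation}\label{Fixed}
\|U(t)\|_{L^{p'}(G)\to L^p(G)}\lesssim N^{d(1-\frac2p)}h(t)^{-\gamma},\qquad\gamma=r\Big(\frac12-\frac1p\Big).
\end{equation}
Note also that $d(1-\frac2p)-\frac4p=2s$.

\section{The $TT^*$ Argument}\label{SecTT}

\subsection{The Weak Young Inequality}
We use the following case of the weak Young inequality \cite{ONe63}. If $2<p<\infty$, and if $\omega\geq0$ on $\Sone$ satisfies $|\{\omega>\eta\}|\leq(A/\eta)^{p/2}$ for all $\eta>0$, then $\|\omega*g\|_{L^p}\lesssim A\|g\|_{L^{p'}}$.

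\begin{proof}[Proof of Theorem \ref{Main}(i)]
The hypothesis $p\geq2+8/r$ says precisely that $\gamma\geq4/p$. Since $h\geq1$, we have $h^{-\gamma}\leq\omega:=h^{-4/p}$. By \eqref{Measure},
\[
|\{\omega>\eta\}|\leq|\M_{\eta^{-p/4}}|\leq2N^{-2}\eta^{-p/2},
\]
so the weak Young inequality applies with $A\lesssim N^{-4/p}$. Put $g(t)=\|F(t)\|_{L^{p'}(G)}$. By \eqref{TT} and \eqref{Fixed},
\[
|\langle u,F\rangle|^2\lesssim N^{d(1-\frac2p)}\langle\omega*g,g\rangle\lesssim N^{d(1-\frac2p)-\frac4p}\|g\|_{L^{p'}}^2=N^{2s}\|F\|_{L^{p'}(\Sone\times G)}^2.
\]
Now \eqref{Goal} follows by duality.
\end{proof}

\subsection{Convolution with the Major Arcs}
The measure of $\M_R$ alone shows that convolution with $\ind_{\M_R}$ maps $L^{p'}$ to $L^p$ with norm $\lesssim R^{4/p}N^{-4/p}$. For part (ii) we need to nearly halve the exponent of $R$, but only for small $R$. Compare \cite[Section 2]{KV16}.

\begin{lem}\label{Conv}
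Let $2<p<\infty$ and $\kappa>2/p$. There is $\sigma>0$ such that
\[
\|\ind_{\M_R}*g\|_{L^p(\Sone)}\lesssim R^\kappa N^{-4/p}\|g\|_{L^{p'}(\Sone)}\qquad\text{for }1\leq R\leq N^\sigma.
\]
\end{lem}

\begin{proof}
Take an integer $k\geq2$ so large that $b:=\frac{2k}{k-1}\leq p$ and $\frac2p\cdot\frac{k+1}{k-1}\leq\kappa$, and set $\sigma=2/k$. Fix a Schwartz function $\psi\geq\ind_{[-1,1]}$ on $\R$ whose Fourier transform $\hat\psi(y)=\int\psi(x)e^{-2\pi ixy}dx$ is supported in $[-1,1]$. By Poisson summation,
\[
\ind_{\M_R}(t)\leq\Psi(t):=\sum_{1\leq q\leq R}\sum_{n\in\Z}\psi\Big(\frac{N^2(qt-n)}R\Big)=\frac R{N^2}\sum_{1\leq q\leq R}\sum_{j\in\Z}\hat\psi\Big(\frac{jR}{N^2}\Big)e^{2\pi ijqt}.
\]
Thus $\hat\Psi(n)=0$ for $|n|>N^2$, and $|\hat\Psi(n)|\lesssim RN^{-2}\tau_R(n)$, where $\tau_R(n)$ counts the positive integers $q\leq R$ dividing $n$.

Expand $\tau_R(n)^k$ as a sum over tuples $(q_1,\ldots,q_k)$, and group the tuples by their least common multiple $m\leq R^k\leq N^2$. Each $m$ arises from at most $\tau(m)^k$ tuples, where $\tau$ is the divisor function, and has at most $3N^2/m$ multiples in $[-N^2,N^2]$. The divisor bound gives $\tau(m)^k\lesssim m^{1/k}$, so
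\[
\sum_{|n|\leq N^2}\tau_R(n)^k\leq3N^2\sum_{m\leq R^k}\frac{\tau(m)^k}m\lesssim N^2R.
\]
Hence $\|\hat\Psi\|_{\ell^k}\lesssim R^{1+1/k}N^{-4/b}$. Since $\frac1{b'}=\frac1k+\frac1b$, the Hausdorff--Young and H\"older inequalities give
\[
\|\ind_{\M_R}*g\|_{L^b}\leq\|\Psi*|g|\|_{L^b}\leq\|\hat\Psi\|_{\ell^k}\big\|\widehat{|g|}\big\|_{\ell^b}\lesssim R^{1+1/k}N^{-4/b}\|g\|_{L^{b'}}.
\]
Interpolate with $\|\ind_{\M_R}*g\|_{L^\infty}\leq\|g\|_{L^1}$. The norm from $L^{p'}$ to $L^p$ is then
$\lesssim(R^{1+1/k}N^{-4/b})^{b/p}\leq R^\kappa N^{-4/p}$.
\end{proof}

\subsection{Rational Tori}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Now $r=d$, and the hypothesis $p>p_0=2+4/d$ says that $\gamma>2/p$. Choose $\kappa\in(2/p,\gamma)$ and take $\sigma$ from Lemma \ref{Conv}. Let $R_0$ be the largest power of two not exceeding $N^\sigma$, and let $\delta=\sigma d/4$.

Split the integral in \eqref{TT} according to whether $t-t'\in\M_{R_0}$. On $\M_{R_0}$ we use \eqref{Fixed} and
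\[
h^{-\gamma}\ind_{\M_{R_0}}\lesssim\sum_{R=1,2,4,\ldots,R_0}R^{-\gamma}\ind_{\M_R}.
\]
By Lemma \ref{Conv} and $\kappa<\gamma$, convolution with the right side has norm $\lesssim N^{-4/p}$ from $L^{p'}$ to $L^p$. Off $\M_{R_0}$, Theorem \ref{Dispersive} gives $|K_N|\lesssim N^{d-2\delta}$. Therefore, for some constant $C_0$,
\begin{equation}\label{Split}
|\langle u,F\rangle|^2\leq C_0N^{2s}\|F\|_{L^{p'}(\Sone\times G)}^2+C_0N^{d-2\delta}\|F\|_{L^1(\Sone\times G)}^2.
\end{equation}

Set
\[
\Theta=\sqrt{2C_0}\,N^{\frac d2-\delta},\qquad J=\int_{\{|u|>\Theta\}}|u|^p,\qquad F=|u|^{p-2}u\,\ind_{\{|u|>\Theta\}}.
\]
The function $u$ is bounded, so $F$ is bounded and $J$ is finite. We have $\langle u,F\rangle=J$, $\|F\|_{L^{p'}}=J^{1/p'}$ and $\|F\|_{L^1}\leq J/\Theta$. Thus \eqref{Split} yields $J^2\leq C_0N^{2s}J^{2/p'}+\frac12J^2$, and so $J\lesssim N^{ps}$.

On the remaining set we apply Theorem \ref{BD} with $\varepsilon=\delta(p-p_0)/p_0$:
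\[
\int_{\{|u|\leq\Theta\}}|u|^p\leq\Theta^{p-p_0}\|u\|_{L^{p_0}}^{p_0}\lesssim N^{(\frac d2-\delta)(p-p_0)+\varepsilon p_0}=N^{\frac d2(p-p_0)}=N^{ps}.
\]
Adding the two bounds proves \eqref{Goal}.
\end{proof}

\section{The Dispersive Estimate}\label{SecDis}

It remains to prove Theorem \ref{Dispersive}.

\subsection{Weyl Sums on Integral Lattices}

\begin{lem}\label{WeylSum}
Fix $a\in C_c^\infty(\mathfrak b)$. Uniformly in $t\in\Sone$ and $H\in\mathfrak b$, the sum
\[
S(t,H)=\sum_{\mu\in\Lambda}a(\mu/N)\,e^{-2\pi it|\mu|^2+i\langle\mu,H\rangle}
\]
satisfies $|S(t,H)|\lesssim N^rh(t)^{-r/2}$.
\end{lem}

\begin{proof}
Use a basis to identify $\Lambda$ with $\Z^r$. By \eqref{Int}, $\langle\mu,\nu\rangle=\mu\cdot A\nu$ for a nonsingular integer matrix $A$. The functions $a_\nu(\xi)=a(\xi+\nu/N)\overline{a(\xi)}$ vanish unless $|\nu|\lesssim N$. They have a common compact support and uniformly bounded derivatives of each order, so $|\hat a_\nu(y)|\lesssim\prod_{j=1}^r(1+|y_j|)^{-2}$. Expanding the square and applying Poisson summation,
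\[
|S|^2\leq\sum_{|\nu|\lesssim N}\Big|\sum_{\mu\in\Z^r}a_\nu(\mu/N)e^{-2\pi it\,\mu\cdot2A\nu}\Big|
\leq N^r\sum_{|\nu|\lesssim N}\sum_{n\in\Z^r}\big|\hat a_\nu\big(N(2tA\nu-n)\big)\big|.
\]
The map $\nu\mapsto2A\nu$ is injective and takes values in $\Z^r$. Hence, for some constant $C$,
\[
|S|^2\lesssim N^r\Sigma^r,\qquad\Sigma=\sum_{m\in\Z,\ |m|\leq CN}\ \sum_{n\in\Z}\frac1{(1+N|tm-n|)^2}.
\]
It suffices to show that $\Sigma\lesssim N/h(t)$.

Consider the planar lattice $L=\{(m,N^2(tm-n)):m,n\in\Z\}$, of covolume $N^2$. An integer $q$ attaining the minimum in the definition of $h(t)$ gives a vector $z\in L$ with $h(t)\leq|z|\leq2h(t)\leq2N$. By minimality, $z$ is primitive. So $L$ lies on lines parallel to $z$ that are $N^2/|z|\geq N/2$ apart, and consecutive points on each line are $|z|\geq h(t)$ apart. A square of side $N$ meets $O(1)$ of these lines, and therefore contains $O(1+N/h(t))=O(N/h(t))$ points of $L$.

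Now $\Sigma$ is the sum of $(1+|y|/N)^{-2}$ over the points $(x,y)\in L$ with $|x|\leq CN$. For each $j\in\Z$, those with $jN\leq y<(j+1)N$ lie in $O(1)$ squares of side $N$. Thus $\Sigma\lesssim\frac N{h(t)}\sum_{j\in\Z}(1+|j|)^{-2}\lesssim N/h(t)$.
\end{proof}

\subsection{Dividing by the Weyl Denominator}
We recall Bernstein's inequality \cite[Chapter 11]{Boa54}: a finite exponential sum $\phi(y)=\sum_j c_je^{i\xi_jy}$ with $\xi_j\in[-M,M]$ satisfies $\sup_\R|\phi'|\leq M\sup_\R|\phi|$.

\begin{lem}\label{Schur}
Let $\alpha\in\Lambda\setminus\{0\}$ and $M\geq|\alpha|$. If $T(H)=\sum_{\mu\in\Lambda,\,|\mu|\leq M}c_\mu e^{i\langle\mu,H\rangle}$, then
\[
\sup_H|T(H)|\leq\frac{4\pi M}{|\alpha|}\,\sup_H\big|\big(e^{i\langle\alpha,H\rangle}-1\big)T(H)\big|.
\]
\end{lem}

\begin{proof}
The periodic function $|T|$ attains its maximum at some $H_0$. Let $H_1=H_0+\frac{\alpha}{2M|\alpha|}$. By Bernstein's inequality on the line through these points, $|T|\geq\frac12\sup|T|$ at both of them. On the other hand,
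\[
\big|e^{i\langle\alpha,H_1\rangle}-e^{i\langle\alpha,H_0\rangle}\big|=\big|e^{i|\alpha|/(2M)}-1\big|\geq\frac{|\alpha|}{\pi M}.
\]
So $|e^{i\langle\alpha,H\rangle}-1|\geq\frac{|\alpha|}{2\pi M}$ at one of the two points, and the claim follows by evaluating there.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{Dispersive}]
Since $K_N(t,\cdot)$ is a class function, it suffices to bound $T(H)=K_N(t,\exp H)$. Only weights with $|\lambda|\lesssim N$ contribute to \eqref{Kernel}, so $T$ is a trigonometric polynomial with frequencies of length $O(N)$. The same is true of its product with any subset of the factors $e^{i\langle\alpha,H\rangle}-1$, $\alpha\in P$. Applying Lemma \ref{Schur} once for each positive root, we obtain
\begin{equation}\label{Divide}
\sup_H|T(H)|\lesssim N^{|P|}\sup_H|D(H)T(H)|.
\end{equation}

Next insert \eqref{Weyl} into \eqref{Kernel} and put $\mu=w(\lambda+\rho)$. Then $|\mu|=|\lambda+\rho|$ and $(\det w)d_\lambda=\varpi(\mu)$, and each $\mu\in\Lambda$ with $\varpi(\mu)\neq0$ occurs exactly once. Since $\varpi$ is homogeneous of degree $|P|$,
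\[
D(H)T(H)=e^{2\pi it|\rho|^2}N^{|P|}\sum_{\mu\in\Lambda}a(\mu/N)\,e^{-2\pi it|\mu|^2+i\langle\mu,H\rangle},\qquad a(\xi)=\varpi(\xi)\varphi(|\xi|^2).
\]
The function $a$ is smooth, compactly supported and independent of $N$. By \eqref{Divide} and Lemma \ref{WeylSum},
\[
\sup_H|T(H)|\lesssim N^{2|P|+r}h(t)^{-r/2}=N^dh(t)^{-r/2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{Main}.

\begin{exmp}
For $G=\mathrm{SU}(2)$, normalized so that the fundamental weight has length one,
\[
2i\sin\theta\cdot K_N(t,\theta)=e^{2\pi it}\sum_{m\in\Z}m\,\varphi(m^2/N^2)\,e^{-2\pi itm^2+im\theta}.
\]
The right side is $O(N^2h(t)^{-1/2})$ by Lemma \ref{WeylSum}. Here \eqref{Divide} is the classical Schur inequality $\sup|T|\lesssim N\sup|\sin\theta\cdot T(\theta)|$. It gives $|K_N|\lesssim N^3h(t)^{-1/2}$ for every $\theta$, including $\theta=0$ and $\theta=\pi$.
\end{exmp}

\end{document}
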